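\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title[Constellations in products of arbitrary sparse sets]{A multidimensional Szemer\'edi theorem\\ in products of arbitrary sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dense sets of $d$-tuples of primes contain a homothetic copy of every finite pattern. We show that for the boxes $\{0,\dots,k-1\}\times\{0,1\}^{d-1}$ this depends only on how many primes there are. It holds for dense subsets of $S_1\times\dots\times S_d$ whenever the sets $S_j\subseteq\{1,\dots,N\}$ have density at least $\exp(-(\log N)^c)$, with no pseudorandomness assumption. A construction shows that a bound of this shape is necessary, even for squares.
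\end{abstract}

\maketitle

Write $[N]=\{1,\dots,N\}$. A \emph{copy} of a finite set $F\subseteq\ZZ^d$ is a set $a+tF$, where $a\in\ZZ^d$ and $t$ is a nonzero integer. Confirming a conjecture of Tao \cite{Tao}, Cook, Magyar, and Titichetrakun \cite{CMT} and Tao and Ziegler \cite{TZ} showed that any set containing a positive proportion of the $d$-tuples of primes contains a copy of every $F$. Fox and Zhao \cite{FZ} then found a short proof by random sampling. All three arguments need precise correlation estimates, either for the primes or for a sieve majorant.

In one dimension such estimates are no longer needed. Kelley and Meka \cite{KM} for three terms, and recently OpenAI \cite{OAI} for any number of terms, proved that density $\exp(-(\log N)^c)$ already forces an arithmetic progression. In the plane, Jaber, Liu, Lovett, Ostuni, and Sawhney \cite{JLLOS} proved the same for the corner $\{(0,0),(1,0),(0,1)\}$. For the square $\{0,1\}^2$, such a bound would settle a conjecture of Graham (see \cite[Conjecture~1]{ShSo}). It is natural to ask whether Tao's conjecture holds with the primes replaced by an arbitrary set of similar size. We prove that it does for every pattern that takes more than two values in at most one coordinate.

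\begin{theorem}\label{thm:main}
For all integers $k,d\ge2$ and all $\delta>0$ there is $c>0$ such that the following holds for large $N$. Let $S_1,\dots,S_d\subseteq[N]$ be any sets with $|S_j|\ge N\exp(-(\log N)^c)$. Then every $A\subseteq S_1\times\dots\times S_d$ with $|A|\ge\delta|S_1|\cdots|S_d|$ contains a copy of $\{0,\dots,k-1\}\times\{0,1\}^{d-1}$.
\end{theorem}

The box is centrally symmetric, so the dilation $t$ can be taken positive. A set $S$ with divergent reciprocal sum has $|S\cap[N]|\ge N/(\log N)^2$ for infinitely many $N$. We therefore get a multidimensional form of Erd\H{o}s's conjecture on arithmetic progressions.

\begin{corollary}\label{cor}
Let $S$ be a set of positive integers with $\sum_{n\in S}1/n=\infty$. If $A\subseteq S^d$ satisfies $\liminf_{N\to\infty}|A\cap[N]^d|/|S\cap[N]|^d>0$, then $A$ contains a copy of $\{0,\dots,k-1\}\times\{0,1\}^{d-1}$ for every $k$.
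\end{corollary}

For $k\ge3$, Behrend's construction \cite{Be} shows that the density bound in Theorem~\ref{thm:main} has the right shape. For $k=2$ one might expect density $N^{-c}$ to suffice. The product then contains many squares, and Graham and Solymosi \cite{GS} proved the coloring version for corners in this polynomial range. The density version turns out to be false there, even when $\delta$ is close to $1$.

\begin{theorem}\label{thm:example}
For large $N$ there are $S_1,S_2\subseteq[N]$, each of size at least
\[
N\exp\bigl(-O((\log N)^{4/5}\log\log N)\bigr),
\]
and a set $A\subseteq S_1\times S_2$ with $|A|=(1-o(1))|S_1||S_2|$ that contains no copy of the corner.
\end{theorem}

Theorem~\ref{thm:main} rests on the following two results, together with an almost-periodicity theorem of Schoen and Sisask that we state later. The first is from a 2026 preprint. For $k=3$ it is the theorem of \cite{KM}, and for $k=2$ it is trivial.

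\begin{theorem}[Quasipolynomial Szemer\'edi theorem {\cite[Theorem~1.1]{OAI}}]\label{thm:sz}
For every $k$ there is $C_k$ such that, if $\log M\ge C_k(2+\log(1/\alpha))^{C_k}$, then every subset of $[M]$ of density at least $\alpha$ contains a nonconstant $k$-term arithmetic progression.
\end{theorem}

\begin{theorem}[Density Hales--Jewett theorem \cite{FK}]\label{thm:dhj}
For every finite set $\Sigma$ and $\delta>0$ there is $m$ such that every subset of $\Sigma^m$ of density at least $\delta$ contains a combinatorial line. That is, for some nonempty $I\subseteq[m]$ it contains all $|\Sigma|$ words that are constant on $I$ and agree with some fixed word outside $I$.
\end{theorem}

Call a finite set $F\subseteq\ZZ^s$, with $0\in F$ and $|F|\ge2$, \emph{quasipolynomial} if there is $C_F$ such that, for all $L\ge2$ and $M\ge\exp(L^{C_F})$, every subset of $[M]^s$ of density at least $e^{-L}$ contains a copy of $F$. Arithmetic progressions are quasipolynomial by Theorem~\ref{thm:sz}, and the corner is quasipolynomial by \cite{JLLOS}. Thus Theorem~\ref{thm:main} is a special case of the following transference result.

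\begin{theorem}\label{thm:general}
Let $F\subseteq\ZZ^s$ be quasipolynomial, $d\ge2$, and $0<\delta\le1$. There is $c>0$ such that the following holds for large $N$. If $S_1\subseteq[N]^s$ and $S_2,\dots,S_d\subseteq[N]$ all have density at least $\exp(-(\log N)^c)$, then every $A\subseteq S_1\times\dots\times S_d$ with $|A|\ge\delta|S_1|\cdots|S_d|$ contains a copy of $F\times\{0,1\}^{d-1}$.
\end{theorem}

Here is the idea of the proof. As in \cite{FZ}, we look for a random copy of a large configuration inside $S_1\times\dots\times S_d$ on which $A$ keeps almost all of its density. The uniform distribution on copies will not do, since for arbitrary sets nearly all copies may lie in a tiny part of the product. Instead we replace each of $S_2,\dots,S_d$ by the set of tuples of its elements that are accurate samples for $A$. A sample of length $p$ gives the wrong average for only an exponentially small proportion of the choices of the earlier coordinates. It can therefore be used even when those coordinates are confined to rather sparse sets.

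To exploit this we need one dilation $r$ that is popular for all $d$ sets, each at a level matching its own density. We first find $r_0$ such that \emph{every} small multiple of $r_0$ is popular for the last $d-1$ sets. The hypothesis on $F$ then selects a multiple that is popular for the first. Repeating this step builds a Hales--Jewett cube on which $A$ is dense.

\begin{remarks}
Theorem~\ref{thm:main} does not answer the question above in full. It leaves open patterns such as $\{0,1,2\}^2$, so it does not recover the whole theorem for the primes. What is missing is an analogue of Lemma~\ref{lem:multiples} below for longer progressions. It also does not prove Graham's conjecture, since $\delta$ is fixed.

Translating a set of accurate samples is an idea of Croot and Sisask \cite{CS}, and the averaging over small grids is that of Varnavides \cite{Va}. The proof of Lemma~\ref{lem:multiples} adapts the unbalancing and sifting arguments of Kelley and Meka \cite{KM}, in the Bohr set form given by Bloom and Sisask \cite{BS}. Theorem~\ref{thm:example} combines three known devices over many scales: the torus version \cite{GW} of Behrend's construction, the use of concentration of measure by Alon, Moitra, and Sudakov \cite{AMS}, and the random ball partitions of \cite{CCGGP}.
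\end{remarks}

From now on fix $F\subseteq\ZZ^s$ and $d$, and put $\Sigma=F\times\{0,1\}^{d-1}$. We work in $G=\ZZ/Q\ZZ$ with $Q$ prime, and write $V_1=G^s$ and $V_2=\dots=V_d=G$. The next lemma is the step that we shall repeat.

\begin{lemma}\label{lem:step}
For $0<\varepsilon\le1/2$ there is $C=C(F,d,\varepsilon)\ge1$ with the following property. Let $L\ge2$ and $\log Q\ge L^C$. Let $S_j\subseteq V_j$ have density at least $e^{-L}$, put $S=\prod_jS_j$, and let $f\colon S\to[0,1]$. Let $R\subseteq G$ have at most $e^L$ elements. Then there are $r\in G\setminus R$ and sets $S_j'\subseteq V_j$ of density at least $\exp(-L^C)$ such that $S'=\prod_jS_j'$ satisfies $S'+r\Sigma\subseteq S$ and
\[
\EE_{x\in S'}\,\EE_{v\in\Sigma}f(x+rv)\ge\EE_{x\in S}f(x)-2d\varepsilon.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general} (assuming Lemma~\ref{lem:step})]
Take $m$ from Theorem~\ref{thm:dhj} for the alphabet $\Sigma$ and density $\delta/2$. Put $\varepsilon=\delta/(4dm)$, take $C$ from Lemma~\ref{lem:step}, and set $c=1/(2C^m)$. Let $K=1+\max_{v\in\Sigma}\|v\|_\infty$, choose a prime $Q$ with $KN<Q\le2KN$, and reduce all the sets modulo $Q$.

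Put $L_i=(\log N)^{2cC^i}$, so that $L_{i+1}=L_i^C$ and $L_m=\log N\le\log Q$. For large $N$ we have $L_0\ge m+1$, and each $S_j$ has density at least $e^{-L_0}$ in $V_j$.

Starting from $f_0=1_A$, apply Lemma~\ref{lem:step} a total of $m$ times. At step $i$ use the parameter $L_{i-1}$, the function $f_{i-1}$ on the current product set, and
\[
R=\Bigl\{-\sum_{h\in I}r_h: I\subseteq[i-1]\Bigr\}.
\]
This gives $r_i$ and a new product set, on which we define $f_i(x)=\EE_{v\in\Sigma}f_{i-1}(x+r_iv)$. The mean of $f_m$ is at least $\delta-2dm\varepsilon=\delta/2$. Hence there is $x$ for which
\[
\bigl\{(w_1,\dots,w_m)\in\Sigma^m: x+r_1w_1+\dots+r_mw_m\in A\bigr\}
\]
has density at least $\delta/2$. A combinatorial line in this set gives $a+r\Sigma\subseteq A$ modulo $Q$, where $r=\sum_{i\in I}r_i$ for a nonempty $I$. The choice of the sets $R$ ensures that $r\ne0$.

As $0\in\Sigma$, we can lift $a$ to a point of $[N]^{s+d-1}$. The last coordinate shows that $r$ is a difference of two elements of $[N]$, so it lifts to an integer $t$ with $0<|t|<N$. For $v\in\Sigma$, the point $a+tv$ is congruent to a point of $A$ and differs from it by less than $KN<Q$ in each coordinate. So $a+t\Sigma\subseteq A$ over the integers.
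\end{proof}

Lemma~\ref{lem:step} comes from two further lemmas. The first constructs the sets of accurate samples.

\begin{lemma}\label{lem:sample}
Let $0<\varepsilon\le1/2$ and $T\ge1$. Let $S_j\subseteq V_j$ be nonempty, and let $f\colon\prod_jS_j\to[0,1]$ have mean $\sigma$. There are integers $1=p_1\le\dots\le p_d=O_{d,\varepsilon}(T^{d-1})$ and sets $E_j\subseteq S_j^{p_j}$ with $|E_j|\ge\varepsilon|S_j|^{p_j}$ that have the following property.

Suppose that $Z_j\subseteq E_j$ has density at least $e^{-Tp_j}$ in $V_j^{p_j}$ for each $j$. Independently for each $j$, let $x_j$ be a uniformly random entry of a uniformly random tuple in $Z_j$. Then $\EE f(x_1,\dots,x_d)\ge\sigma-2d\varepsilon$.
\end{lemma}

The second finds many elements all of whose small multiples are popular differences. Here $\one=(1,\dots,1)$. It is important that the level of popularity is polynomial in $\beta$ and does not depend on $M$.

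\begin{lemma}\label{lem:multiples}
Let $\ell\ge2$, let $E\subseteq G^n$ have density $\beta\ge e^{-\ell}$, and let $M\le e^\ell$ be a positive integer. For $r\in G$, put
\[
\psi(r)=\PP_{z\in G^n}(z\in E\text{ and }z+r\one\in E).
\]
Then at least $\exp(-O(\ell^{17}))Q$ elements $r\in G$ satisfy $\psi(\tau r)\ge\beta^2/2$ for every $\tau\in[M]$. The implied constant is absolute.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step} (assuming Lemmas~\ref{lem:sample} and \ref{lem:multiples})]
Implied constants may depend on $F,d,\varepsilon$. Replacing $L$ by a bounded power of itself, we may assume that $L\ge\log(1/\varepsilon)$. Put
\[
M=\bigl\lceil\exp((3L)^{C_F})\bigr\rceil,\qquad T=9dL+\log(2M^{s+1}).
\]
Take $p_j$ and $E_j$ from Lemma~\ref{lem:sample}, and write $p=p_d$ and $\ell=Tp$. Then $\ell=L^{O(1)}$, and $E_j$ has density at least $e^{-2Lp_j}$ in $V_j^{p_j}$.

For $j\ge2$ let $n_j=\lceil p/p_j\rceil$, so that $p\le n_jp_j\le2p$. The set $E=E_2^{n_2}\times\dots\times E_d^{n_d}$ has density $\beta\ge e^{-4dLp}\ge e^{-\ell}$. Its function $\psi$ factors as $\prod_{j\ge2}\psi_j^{n_j}$, where $\psi_j$ is the corresponding function for $E_j$. All these functions are even and take values in $[0,1]$.

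If $C$ is large, then $Q>M$ and Lemma~\ref{lem:multiples} supplies more than $2M|R|$ elements. We can therefore choose one of them, $r_0$, with $\tau r_0\notin R$ whenever $1\le|\tau|\le M$. For all such $\tau$ and all $j\ge2$,
\begin{equation}\label{eq:popular}
\psi_j(\tau r_0)\ge(\beta^2/2)^{1/n_j}\ge e^{-9dLp/n_j}\ge e^{-Tp_j}.
\end{equation}

We now choose $\tau$. For uniformly random $x\in G^s$, the set $\{u\in[M]^s:x+r_0u\in E_1\}$ has expected density at least $e^{-2L}$. With probability at least $e^{-3L}$ its density is at least $e^{-3L}$, and then it contains some $a+\tau F$ with $a\in[M]^s$ and $1\le|\tau|\le M$. There are at most $2M^{s+1}$ pairs $(a,\tau)$. Hence for some $r=\tau r_0$ the set
\[
Z_1=\{x\in G^s:x+rF\subseteq E_1\}
\]
has density at least $e^{-3L}/(2M^{s+1})\ge e^{-T}$. By \eqref{eq:popular}, for $j\ge2$ the set $Z_j=\{z\in E_j:z+r\one\in E_j\}$ has density at least $e^{-Tp_j}$.

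Let $\mu_j$ be the distribution of a random entry of a random tuple in $Z_j$, and let $\mu=\mu_1\times\dots\times\mu_d$. For $v=(v_1,\dots,v_d)\in\Sigma$ we have $Z_1+rv_1\subseteq E_1$ and $Z_j+rv_j\one\subseteq E_j$ for $j\ge2$. In particular $\operatorname{supp}\mu+r\Sigma\subseteq S$. Applying Lemma~\ref{lem:sample} to these translates and averaging over $v$ gives
\begin{equation}\label{eq:mu}
\EE_{x\sim\mu}\,\EE_{v\in\Sigma}f(x+rv)\ge\EE_{x\in S}f(x)-2d\varepsilon.
\end{equation}

It remains to pass from measures to sets. Put $t_j=\lfloor e^{-\ell}|V_j|\rfloor$, which is at least $e^{-\ell}|V_j|/2$ when $C$ is large. Every point has $\mu_j$-mass at most $e^{Tp_j}/|V_j|\le1/t_j$. The extreme points of the set of probability measures on $\operatorname{supp}\mu_j$ obeying this bound are the uniform measures on $t_j$-element sets. The left side of \eqref{eq:mu} is linear in each $\mu_j$. So we can replace the $\mu_j$ one at a time by such uniform measures without decreasing it, and take the $S_j'$ to be their supports.
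\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $f_j(x_1,\dots,x_j)$ be the average of $f$ over its last $d-j$ variables. Put $p_1=1$ and $E_1=\{x\in S_1:f_1(x)\ge\sigma-\varepsilon\}$. Since $f_1$ takes values in $[0,1]$ and has mean $\sigma$, we have $|E_1|\ge\varepsilon|S_1|$. For $j\ge2$ define
\[
p_j=\bigl\lceil\varepsilon^{-2}\bigl(\log(2/\varepsilon)+T(p_1+\dots+p_{j-1})\bigr)\bigr\rceil.
\]
Say that $y\in S_1\times\dots\times S_{j-1}$ is \emph{bad} for $z\in S_j^{p_j}$ if
\[
\frac1{p_j}\sum_{i=1}^{p_j}f_j(y,z_i)<f_{j-1}(y)-\varepsilon.
\]
By Hoeffding's inequality, a fixed $y$ is bad for a uniformly random $z$ with probability at most $e^{-2\varepsilon^2p_j}$. Let $E_j$ consist of those $z$ for which at most $2e^{-2\varepsilon^2p_j}|V_1|\cdots|V_{j-1}|$ points are bad. Markov's inequality gives $|E_j|\ge|S_j|^{p_j}/2$.

Now let $Z_j$ and $x_j$ be as in the statement. The variable $x_i$ takes any given value with probability at most $e^{Tp_i}/|V_i|$. So for every fixed $z\in Z_j$, the probability that $(x_1,\dots,x_{j-1})$ is bad for $z$ is at most
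\[
2\exp\bigl(-2\varepsilon^2p_j+T(p_1+\dots+p_{j-1})\bigr)\le\varepsilon.
\]
Averaging over $z\in Z_j$, we obtain
\[
\EE f_j(x_1,\dots,x_j)\ge\EE f_{j-1}(x_1,\dots,x_{j-1})-2\varepsilon.
\]
The lemma follows, since $\EE f_1(x_1)\ge\sigma-\varepsilon$ and $f_d=f$.
\end{proof}

For Lemma~\ref{lem:multiples} we need some standard facts about Bohr sets; see \cite[\S4]{SS}. A set $\Gamma$ of $D$ characters of $G$ and a number $0<\rho\le2$ define the Bohr set
\[
B=\{x\in G:|\gamma(x)-1|\le\rho\text{ for all }\gamma\in\Gamma\}
\]
of rank $D$ and radius $\rho$. It is symmetric, and $|B|\ge(\rho/2\pi)^DQ$. We write $B_\eta$ for the Bohr set with the same characters and radius $\eta\rho$. The set $B$ is \emph{regular} if
\[
1-12D|\eta|\le|B_{1+\eta}|/|B|\le1+12D|\eta|\qquad\text{whenever }|\eta|\le1/(12D).
\]
For every $B$ there is $\eta\in[1/2,1]$ such that $B_\eta$ is regular. Since $Q$ is prime, multiplying by a nonzero element of $G$ maps a regular Bohr set to a regular Bohr set of the same rank and radius.

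Put $\mu_X=1_X/|X|$ and $f*g(x)=\sum_yf(y)g(x-y)$. We use the following special case of \cite[Theorem~5.4]{SS}.

\begin{theorem}[Almost-periodicity relative to a Bohr set]\label{thm:ap}
Let $B$ be a regular Bohr set of rank $D\ge1$ and radius $\rho$, and let $\lambda\ge2$. Suppose that nonempty sets $X,Y,U\subseteq G$ satisfy $|Y+B|\le e^\lambda|Y|$ and $|X|\le|U|\le e^\lambda|X|$. Then there is a Bohr set $B'$ of rank at most $D+O(\lambda^4)$ and radius between $\rho e^{-O(\lambda)}/D^2$ and $\rho$ such that the function $h=\mu_X*\mu_Y*1_U$ satisfies
\[
|h(x+t)-h(x)|\le1/200\qquad\text{for all }x\in G\text{ and }t\in B'.
\]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:multiples}]
We may assume that $Q>M$, since otherwise $r=0$ is enough. For uniformly random $z\in G^n$, let $\Lambda=\{x\in G:z+x\one\in E\}$. Then
\begin{equation}\label{eq:Lambda}
\psi(x-y)=\PP(x\in\Lambda\text{ and }y\in\Lambda).
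\end{equation}
Thus $\psi$ is an average of autocorrelations. Its Fourier coefficients are nonnegative, and its mean is $\EE(|\Lambda|/Q)^2\ge\beta^2$. For a Bohr set $B$ define $a(B)=\psi*\mu_B*\mu_B(0)$. The Fourier coefficients of $\psi*\mu_B*\mu_B$ are also nonnegative, so
\begin{equation}\label{eq:a}
\beta^2\le a(B)\le1\qquad\text{and}\qquad\psi*\mu_B*\mu_B(y)\le a(B)\quad\text{for all }y\in G.
\end{equation}
We shall keep increasing $a(B)$ until the conclusion holds.

Let $B$ be regular, with rank $D\ge1$ and radius $\rho\le1$. Write $a=a(B)$ and $g=\psi*\mu_B*\mu_B$. Choose regular Bohr sets $B^1=B_{\eta_1}$, $B^2=B^1_{\eta_2}$ and $B^3=B^2_{\eta_3}$ with
\[
\frac{\beta^2}{2\cdot10^4DM}\le\eta_1\le\frac{\beta^2}{10^4DM},\qquad\frac1{24D}\le\eta_2,\eta_3\le\frac1{12D}.
\]
For $\tau\in[M]$, let $\nu_\tau$ be the image of $\nu=\mu_{B^1}*\mu_{B^1}*\mu_{B^2}*\mu_{B^2}$ under multiplication by $\tau$. It has nonnegative Fourier coefficients and is supported on $B_{4M\eta_1}$. By regularity, translation by an element of this set changes $\mu_B$ by at most $96DM\eta_1\le\beta^2/100$ in $\ell^1$ norm. Therefore
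\begin{equation}\label{eq:g}
g\ge0.99a\quad\text{on the support of }\nu_\tau.
\end{equation}

Call $B$ \emph{good} if $\nu_\tau(\psi<a/2)\le1/(2M)$ for every $\tau\in[M]$. In that case the elements $r$ sought in the lemma have $\nu$-measure at least $1/2$, and so there are at least $|B^1|/2$ of them.

Suppose instead that the inequality fails for some $\tau$. We claim that there is a regular Bohr set $B''$ with
\begin{equation}\label{eq:increment}
a(B'')\ge1.1a,\qquad\operatorname{rank}B''\le D+O(\ell^{12}),\qquad\rho\ge\operatorname{radius}B''\ge\rho e^{-O(\ell^3)}D^{-5}.
\end{equation}

We first turn the small values of $\psi$ into large ones. The function $\phi=(\psi-g)/a$ has nonnegative Fourier coefficients. So do its powers, and hence $\EE_{\nu_\tau}\phi^i\ge0$ for every $i\ge1$. By \eqref{eq:g}, we have $\phi\le-0.49$ with $\nu_\tau$-probability at least $1/(2M)$. Choose an odd $i=O(\ell)$ with $0.49^i/(2M)\ge2\cdot0.4^i$. The positive part of $\phi^i$ must have mean at least that of its negative part, and $\phi\le1/a$. Thus
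\[
2\cdot0.4^i\le\EE_{\nu_\tau}\max(\phi,0)^i\le0.4^i+a^{-i}\nu_\tau(\phi>0.4).
\]
Using \eqref{eq:g} again, $\psi\ge1.39a$ with probability at least $(0.4a)^i\ge e^{-O(\ell^2)}$. We can therefore choose an integer $q=O(\ell^2)$ with
\[
\EE_{\nu_\tau}\psi^q\ge(1.3a)^q\qquad\text{and}\qquad(1.2/1.3)^q\le1/400.
\]
Let $W_j=\{\tau x:x\in B^j\}$ for $j=1,2,3$. Since $\nu_\tau$ is an average of translates of $\mu_{W_1}*\mu_{W_2}$, there is $y\in G$ such that
\[
b:=\EE_{u\in W_1,\,v\in W_2}\psi(y+u+v)^q\ge(1.3a)^q.
\]

Next we sift. Let $\Lambda^*$ be the intersection of $q$ independent copies of $\Lambda$, and put
\[
X_0=\{u\in W_1:y+u\in\Lambda^*\},\qquad Y=\{v\in W_2:-v\in\Lambda^*\}.
\]
Let $w$ be the density of $X_0\times Y$ in $W_1\times W_2$. Let $w'$ be the density in $W_1\times W_2$ of the pairs $(u,v)\in X_0\times Y$ with $\psi(y+u+v)<1.2a$. By \eqref{eq:Lambda}, a pair $(u,v)$ lies in $X_0\times Y$ with probability $\psi(y+u+v)^q$. Hence $\EE w=b$ and $\EE w'\le(1.2a)^q\le b/400$. Fix an outcome with $w-200w'\ge b/2$. Then $w\ge e^{-2\ell q}/2$, and at least a $0.995$ fraction of the pairs in $X_0\times Y$ have their sum in
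\[
U=\{x\in W_1+W_2:\psi(y+x)\ge1.2a\}.
\]
In particular $|U|\ge0.995|X_0|$. Let $X$ consist of the $\lceil|X_0|/2\rceil$ elements $u\in X_0$ for which $|(u+Y)\cap U|$ is largest. Then $|X|\le|U|$, and at least a $0.995$ fraction of the pairs in $X\times Y$ still have their sum in $U$.

Regularity gives $|U|\le2|W_1|$ and $|Y+W_3|\le2|W_2|$. So Theorem~\ref{thm:ap} applies to $X$, $Y$, $-U$ and the Bohr set $W_3$, with $\lambda=2\ell q+3=O(\ell^3)$. For every $t$ in the resulting Bohr set $B'$, we have $u+v-t\in U$ for at least a $0.99$ fraction of the pairs in $X\times Y$. Consequently
\[
\EE_{u\in X,\,v\in Y}\psi(y+u+v-t)\ge0.99\cdot1.2a\ge1.1a.
\]
Choose a regular $B''=B'_\eta$ with $1/4\le\eta\le1/2$, and average this inequality over $t\sim\mu_{B''}*\mu_{B''}$. By \eqref{eq:a}, we get $a(B'')\ge1.1a$. The radius of $W_3$ is at least $\rho e^{-O(\ell)}D^{-3}$, so the other bounds in \eqref{eq:increment} follow from Theorem~\ref{thm:ap}. This proves the claim.

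Start with $B=G$, regarded as a Bohr set of rank $1$ and radius $1$ for the trivial character, and apply the claim for as long as $B$ is not good. By \eqref{eq:a} this stops after $O(\ell)$ steps. The final Bohr set is good, and has rank $O(\ell^{13})$ and radius at least $e^{-O(\ell^4)}$. Its subset $B^1$ has at least $\exp(-O(\ell^{17}))Q$ elements, as required.
\end{proof}

We finish with the construction. The sets $S_1$ and $S_2$ will lie on thin spherical shells at many scales. On such shells a corner forces an inner product to be unusually large, and $A$ omits the few pairs where this happens.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put
\[
n=\lceil(\log N)^{4/5}\rceil,\qquad\kappa=n^{-1/4}\log n,\qquad J=\lceil3(\log_2N)/n\rceil,\qquad R_j=2^{-j}/10.
\]
For large $N$ we have $\kappa<1$, $\kappa^2n>40$ and $J\le n$. Write $\|\cdot\|$ for the Euclidean distance to $0$ on $\TT^n=\RR^n/\ZZ^n$. For uniformly random $\theta\in\TT^n$ and a nonzero integer $r$, the probability that $\|r\theta\|\le\kappa R_J$ is at most $2^{-Jn}\le N^{-3}$. So we can fix $\theta$ such that
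\begin{equation}\label{eq:theta}
\|r\theta\|>\kappa R_J\qquad\text{whenever }0<|r|<N.
\end{equation}

For each $0\le j<J$, take an infinite sequence of independent uniformly random points of $\TT^n$, called the centers at level $j$. Assign to $x\in[N]$ the first of these centers $w$ with $\|x\theta-w\|\le(1+\kappa)R_j$, and let $u_j(x)\in\RR^n$ be the shortest representative of $x\theta-w$. This vector is uniformly distributed in the ball of radius $(1+\kappa)R_j$. Say that $x$ is \emph{kept} at level $j$ if
\[
(1-1/n)R_j\le|u_j(x)|\le R_j.
\]
This has probability $(1-(1-1/n)^n)(1+\kappa)^{-n}\ge e^{-\kappa n}/2$.

Suppose that $x$ and $x+r$ are both kept at level $j$ and that $\|r\theta\|\le\kappa R_j$. The center assigned to either one is then within $(1+\kappa)R_j$ of both $x\theta$ and $(x+r)\theta$, so the two centers coincide. Hence
\begin{equation}\label{eq:lift}
u_j(x+r)=u_j(x)+v,\qquad\text{where $v\in\RR^n$ is the shortest representative of }r\theta.
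\end{equation}

Take one more independent uniformly random point $w_*\in\TT^n$. Let $S_1$ be the set of $x\in[N]$ that are kept at every level and satisfy $\|x\theta-w_*\|\le\kappa R_0/2$. The last condition has probability at least $n^{-n}$ for large $N$. So each $x$ lies in $S_1$ with the same probability
\[
\alpha\ge\exp\bigl(-n\log n-J(\kappa n+1)\bigr)=\exp\bigl(-O((\log N)^{4/5}\log\log N)\bigr).
\]
Construct $S_2$ and vectors $u_j'(y)$ in the same way, with the same $\theta$ and independent random points. Define
\[
A=\bigl\{(x,y)\in S_1\times S_2:|\langle u_j(x),u_j'(y)\rangle|\le\kappa^2R_j^2/20\text{ for all }0\le j<J\bigr\}.
\]

Conditional on $x\in S_1$ and $y\in S_2$, the vectors $u_j(x)$ and $u_j'(y)$ are independent, rotationally invariant, and of length at most $R_j$. By the standard bound for spherical caps, their inner product exceeds $tR_j^2$ in absolute value with probability at most $2e^{-nt^2/2}$. So the conditional probability that $(x,y)\notin A$ is at most
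\[
\eta:=2J\exp\bigl(-(\log n)^4/800\bigr)=o(1).
\]
It follows that
\[
\EE\Bigl(|S_1||S_2|-\frac{|(S_1\times S_2)\setminus A|}{2\eta}\Bigr)\ge\frac{\alpha^2N^2}2.
\]
Fix an outcome in which the expression inside the expectation is at least $\alpha^2N^2/2$. Then $|S_1|,|S_2|\ge\alpha^2N/2$ and $|A|\ge(1-2\eta)|S_1||S_2|$.

Finally, suppose that $(x,y),(x+r,y),(x,y+r)\in A$ with $r\ne0$. Since $x,x+r\in S_1$, we have $\|r\theta\|\le\kappa R_0$. By \eqref{eq:theta} there is $j<J$ such that the shortest representative $v$ of $r\theta$ satisfies $\kappa R_j/2<|v|\le\kappa R_j$. By \eqref{eq:lift} for $S_1$ and the definition of $A$,
\[
|\langle v,u_j'(y)\rangle|=|\langle u_j(x+r),u_j'(y)\rangle-\langle u_j(x),u_j'(y)\rangle|\le\kappa^2R_j^2/10.
\]
By \eqref{eq:lift} for $S_2$, and since $y$ and $y+r$ are both kept,
\[
|v|^2+2\langle v,u_j'(y)\rangle=|u_j'(y+r)|^2-|u_j'(y)|^2\le2R_j^2/n.
\]
Together these give $|v|^2\le(\kappa^2/5+2/n)R_j^2<\kappa^2R_j^2/4$, a contradiction.
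\end{proof}

\end{document}
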